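\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Ell}{\mathit{Ell}}
\newcommand{\Env}{\mathit{Ell}_{nv}}
\newcommand{\Bl}[1]{\widetilde{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\title[Elliptic Genus and the Intersection Form]{The Elliptic Genus of a
Normal Surface and the Intersection Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that Waelder's singular elliptic genus of a normal
surface pair is independent of the log resolution. The defining integral is
written in terms of intersection numbers, and the Frobenius--Stickelberger
identity then handles all blow-ups at once. The same formula yields the
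comparisons with the perturbed elliptic genus and with the stringy $\chi_y$
genus. The graph term in the original definition is not invariant in general,
and we amend it. The amendment changes nothing for log-canonical pairs, or on
the minimal log resolution of any normal surface.
\end{abstract}
\maketitle

\section{Introduction}
Many invariants of a singular variety $Z$ are computed on a log resolution
$f:X\to Z$, by weighting each exceptional divisor according to its coefficient
in $K_X=f^*K_Z+\sum a_iC_i$. Batyrev's stringy $E$-function \cite{B} is of this
form. So is the singular elliptic genus of Borisov and Libgober \cite{BL} and
Wang \cite{CLW},
\begin{equation}\label{BL}
\int_X\prod_{k}\frac{x_k\vartheta(\frac{x_k}{2\pi i}-z)}
{\vartheta(\frac{x_k}{2\pi i})}
\prod_{j}\frac{\vartheta(\frac{C_j}{2\pi i}-(a_j+1)z)\,\vartheta(z)}
{\vartheta(\frac{C_j}{2\pi i}-z)\,\vartheta((a_j+1)z)},
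\end{equation}
where the $x_k$ are the Chern roots of $TX$. In both cases the weight has a pole
at the coefficient $-1$. For surfaces, Veys \cite{Veys} extended the
$E$-function to all singularities that are not strictly log-canonical. Waelder
\cite{W1} then defined an elliptic genus for every normal surface, and for
surface pairs. He gives the curves with coefficient $-1$ a different factor in
\eqref{BL} and adds a term read off from the resolution graph. His main theorem
states that the sum does not depend on the resolution.

The proof in \cite{W1} distinguishes five types of blow-up. In four of them the
integrand is pushed forward and the residue of an elliptic function is computed,
with a different function each time. The fifth rests on the change of variable
formula of \cite{BL,CLW}. Waelder later approached the problem through
perturbations and rigidity theorems for toric varieties \cite{W2,W3}. That
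method also applies to orbifolds, but it excludes strictly log-canonical
singularities.

Our proof uses the fact that on a surface each factor of \eqref{BL} matters only
to second order. Taking logarithms turns the integral into a short expression in
intersection numbers (Lemma \ref{closed}). A blow-up changes this expression by a
multiple of
\[
\wp(u)+\wp(v)+\wp(u+v)-\bigl(\zeta(u)+\zeta(v)-\zeta(u+v)\bigr)^2,
\]
which vanishes by a classical identity of Frobenius and Stickelberger
\cite{FS}. When a coefficient $-1$ is involved, the case $u=v$ of the same
identity gives the exact change. No push-forward of characteristic classes,
change of variable formula, rigidity theorem or minimal model is needed. The
comparison results of \cite{W1} also follow from Lemma \ref{closed}, by a Laurent
expansion and without Jacobi forms.

Expanding elliptic genera in logarithmic derivatives of $\vartheta$ is standard;
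see \cite{G}, and \cite{LS} for smooth surfaces and their blow-ups. The closest
precedent for our use of an addition formula is the work of Rim\'anyi, Mikosz and
Weber \cite{RW,MW,Web}, who identify equivariant blow-up invariance with Fay's
trisecant identity. The Frobenius--Stickelberger identity is a limiting form of
Fay's.

The statement itself needs a correction. With the graph term as printed in
\cite{W1}, the theorem fails for some pairs that are not log-canonical, even with
empty boundary (Examples \ref{ex1} and \ref{ex2}). We prove it for all pairs and
all log resolutions with an amended graph term. The amended term equals
Waelder's on every log resolution of a log-canonical pair, on every resolution
allowed by Veys, and on the minimal log resolution of every normal surface.

\section{Preliminaries}
\subsection{Theta function identities}
Let $q=e^{2\pi i\tau}$ and
\[
\vartheta(t)=2q^{1/8}\sin \pi t\prod_{n\ge1}(1-q^n)(1-q^ne^{2\pi it})
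(1-q^ne^{-2\pi it}).
\]
The function $\rho=\vartheta'/\vartheta$ is odd, has simple poles on
$\Z+\Z\tau$, and satisfies $\rho(t+1)=\rho(t)$ and
$\rho(t+\tau)=\rho(t)-2\pi i$. It differs from the Weierstrass $\zeta$ function
by a linear term. Write
\[
\rho(t)=t^{-1}+\kappa t+O(t^3),\qquad
\wp(t)=\kappa-\rho'(t)=t^{-2}+O(t^2).
\]
We fix a generic $z$ and put $\lambda=\vartheta(z)^2/\vartheta'(0)^2$. The two
identities below are classical, and we include their proofs.

\begin{lem}
We have
\begin{align}
\bigl(\rho(u)+\rho(v)-\rho(u+v)\bigr)^2&=\wp(u)+\wp(v)+\wp(u+v),\label{FS}\\
\frac{\vartheta(u+z)\vartheta(u-z)}{\vartheta(u)^2}
&=\lambda\bigl(\wp(z)-\wp(u)\bigr).\label{diff}
\end{align}
\end{lem}

\begin{proof}
Fix a generic $v$. Both sides of \eqref{FS} are elliptic in $u$, have poles only
at $0$ and $-v$, and are invariant under $u\mapsto-u-v$. At $u=0$ we have
$\rho(u)+\rho(v)-\rho(u+v)=u^{-1}+\wp(v)u+O(u^2)$, so both sides are
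$u^{-2}+2\wp(v)+O(u)$. Their difference has no pole and vanishes at $0$, so it is
zero. Both sides of \eqref{diff} are even and elliptic in $u$, have
$-\lambda u^{-2}$ as their only polar part, and vanish at $u=z$.
\end{proof}

For real $\alpha\neq0$ set $r(\alpha)=\rho(\alpha z)$ and
$p(\alpha)=\wp(\alpha z)$. Extend these functions to $\alpha=0$, and define a
weight $w$, by
\[
r(0)=2r(1)-r(2),\qquad p(0)=p(2),\qquad
w(\alpha)=\lambda\bigl(p(1)-p(\alpha)\bigr).
\]
Then $w$ is even and $w(\pm1)=0$. Taking $u=v=z$ in \eqref{FS} gives
\begin{equation}\label{dup}
r(0)^2=2p(1)+p(0).
\end{equation}
By \eqref{diff}, the values of $w$ are the theta quotients used in \cite{W1}:
\[
w(\alpha)=\frac{\vartheta((\alpha+1)z)\vartheta((\alpha-1)z)}
{\vartheta(\alpha z)^2}\quad(\alpha\ne0),\qquad
w(0)=\frac{\vartheta(3z)\vartheta(z)}{\vartheta(2z)^2}.
\]

\subsection{The elliptic genus of a pair}
Let $X$ be a smooth projective complex surface and $C=\sum a_iC_i$, where
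$\bigcup C_i$ has simple normal crossings. We call $\alpha_i=a_i+1$ the
\emph{label} of $C_i$, and we call $C_i$ \emph{null} if $\alpha_i=0$. Put
\[
\Phi_\alpha(t)=\frac{\vartheta(t-\alpha z)\vartheta(z)}
{\vartheta(t-z)\vartheta(\alpha z)}\quad(\alpha\neq0),\qquad
\Phi_0(t)=\frac{\vartheta(t+2z)\vartheta(z)}{\vartheta(t+z)\vartheta(2z)}.
\]
Waelder's naive elliptic genus is
\[
\Env(X,C)=\int_X\prod_{k=1}^2\frac{x_k\vartheta(x_k-z)}{\vartheta(x_k)}
\prod_i\Phi_{\alpha_i}(C_i).
\]
The factors $2\pi i$ of \eqref{BL} cancel in the top degree, so we have dropped
them. Thus $\Env$ equals \eqref{BL} when no curve is null. Since $\Phi_1=1$,
curves of label $1$ do not affect $\Env$.

\subsection{Log resolutions}
Let $Z$ be a complete normal complex surface and $\Delta$ a $\Q$-divisor on it.
A \emph{log resolution} is a resolution $f:X\to Z$ on which the exceptional
curves and the proper transforms of the components of $\Delta$ have simple normal
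crossings. We list all these curves as $C_i$, including any whose coefficient is
zero, and define $C$ by $K_X=f^*(K_Z-\Delta)+C$. Here $f^*$ is Mumford's
pull-back, which is defined for all $\Q$-divisors and is the usual one for
$\Q$-Cartier divisors. The labels are rational numbers. The pair is
\emph{log-canonical} if none of them is negative. A singularity is
\emph{log-terminal} if its labels are positive, and \emph{strictly log-canonical}
if it is log-canonical and some label is zero.

A point $x\in X$ has a pair of labels $(\alpha,\beta)$: we take the labels of the
curves $C_i$ through $x$, and supply the label $1$ for each missing curve. We call
$x$ \emph{free} if it lies on exactly one $C_i$. The blow-up
$\pi:\Bl X\to X$ of any point $x$ is again a log resolution, and its exceptional
curve $F$ has label $\alpha+\beta$. Any two log resolutions lead to a common one
by such blow-ups \cite[V.5.5]{H}.

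\section{The Singular Elliptic Genus}
\subsection{Definitions and notation}
Let $\Gamma$ be the dual graph of the $C_i$, with one edge for each intersection
point. Let $G$ be a connected component of $\Gamma$ and $u\in G$ a null vertex. A
\emph{tail} of $u$ is a connected component of $G\setminus u$ in which all labels
are at least $1$ and the neighbors of $u$ have label exactly $1$. For instance,
blowing up a free point of $C_u$ creates a tail.

We call $u$ a \emph{bridge of type} $\gamma_u>0$ if $C_u$ is rational and, once
its tails are deleted, $u$ has either exactly two edges, leading to the labels
$\gamma_u$ and $-\gamma_u$, or exactly one edge, leading to the label
$-\gamma_u=-1$. We then put
\[
m_u=-C_u^2-\#\{\text{vertices of label $1$ in the tails of $u$}\}.
\]

\begin{defn}\label{def}
The singular elliptic genus of $(Z,\Delta)$ is
\[
\Ell(Z,\Delta)=\Env(X,C)+N,\qquad N=\sum_G N(G),
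\]
where $G$ runs over the components of $\Gamma$. These are of three kinds.

\smallskip
\noindent\emph{Kind I: no label is negative.} Let $S$ be the set of non-null
vertices $v$ joined to a null vertex by a path whose other vertices, $v$
included, are rational and have labels at least $\alpha_v$. Let $d$ be the number
of edges with two null ends. Then
\[
N(G)=\sum_{v\in S}w(\alpha_v)+d\,w(0).
\]

\noindent\emph{Kind II: some label is negative, and every null vertex is a
bridge.} Then
\[
N(G)=\sum_{u\ \mathrm{null}}m_u\,w(\gamma_u).
\]

\noindent\emph{Kind III: all other components.} For $\alpha\beta\ne0$ let
$T(\alpha,\beta)=\gamma^2w(\gamma)/(\alpha\beta)$, where
$\gamma\Z=\alpha\Z+\beta\Z$. Let $T(0,0)=w(0)$, and let $T=0$ if exactly one
argument is zero. With $C_i^\circ$ the set of free points of $C_i$ and $\chi$ the
Euler characteristic,
\[
N(G)=\sum_{\mathrm{edges}\ ik}T(\alpha_i,\alpha_k)
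+\sum_{i\in G}\chi(C_i^\circ)\,T(\alpha_i,1).
\]
\end{defn}

We write $\Ell(Z)$ when $\Delta=0$. If no curve is null, then $N=0$ and we
recover \eqref{BL}. The first two formulas come from \cite{W1}, except for the
treatment of tails. The third is modeled on Batyrev's stringy Euler number
\cite{B}, and is needed only when $\Delta\neq0$.

\subsection{Relation to the original definition}\label{relation}
In \cite[Definition 1]{W1} no tails are deleted in defining a bridge, and
$m_u=-C_u^2$. We call bridges in this sense \emph{strict}. In our notation the
graph term of \cite{W1} is
\[
N_W=\sum_{\alpha\ne0}\Bigl(|S_\alpha|-\sum_{u\in B'_\alpha}(m_u-1)\Bigr)w(\alpha)
+\sum_{u\ \mathrm{strict}}m_uw(\gamma_u)+d\,w(0).
\]
Here $S_\alpha$ consists of the vertices of label $\alpha$ joined to a null
vertex, other than a strict bridge, through rational vertices whose labels
$\alpha'$ satisfy $\alpha'/\alpha\ge1$. The set $B'_\alpha$ consists of the strict
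bridges of type $|\alpha|$ reached in the same way from $S_\alpha$. We count
neighbors by edges, count each bridge once, and read the $-1$ as part of the inner
sum, as the proof in \cite{W1} requires.

A component of kind I contains no bridge of any type $\gamma>0$, so $N=N_W$ on it.
If a component has a negative label and all its null vertices are strict bridges,
then it is of kind II and every $S_\alpha$ is empty. A strict bridge can have a
tail only if its type is $1$, and $w(1)=0$. So again $N=N_W$.

These two cases cover the minimal log resolution of any normal surface with
$\Delta=0$. Indeed, Veys \cite[Theorem 2.10]{Veys} proved that its fiber over a
point that is not log-canonical consists of a connected union of curves with
negative labels, together with attached chains of rational curves whose labels
satisfy $0\le\alpha_1<\dots<\alpha_n<1$. By adjunction, a null curve in such a
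chain meets either two curves whose labels add up to $0$, or a single curve of
label $-1$. It is therefore a strict bridge without tails. Veys' theorem is not
used in the next section.

\section{Birational Invariance}
\begin{thm}\label{main}
Let $Z$ be a complete normal surface and $\Delta$ any $\Q$-divisor on $Z$. Then
$\Ell(Z,\Delta)$ does not depend on the log resolution used to compute it.
\end{thm}

This includes the two cases considered in \cite{W1}, namely $\Delta=0$ and
$K_Z-\Delta$ $\Q$-Cartier. The analytic part of the proof consists of the next
two lemmas, which hold for arbitrary real labels.

\begin{lem}\label{closed}
Let $L=r(1)K_X+\sum_i\bigl(r(1)-r(\alpha_i)\bigr)C_i$. Then
\begin{equation}\label{formula}
\Env(X,C)=\frac\lambda2\Bigl[L^2-p(1)\bigl(K_X^2-2\chi(X)\bigr)
+\sum_i\bigl(p(1)-p(\alpha_i)\bigr)C_i^2\Bigr].
\end{equation}
\end{lem}

\begin{proof}
Modulo $t^3$, Taylor's formula for $\log\vartheta$ gives
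\[
\frac{\vartheta(t-u)}{\vartheta(-u)}\equiv
\exp\Bigl(-\rho(u)t+(\kappa-\wp(u))\frac{t^2}2\Bigr),\qquad
\frac{\vartheta(t)}{t\,\vartheta'(0)}\equiv\exp\Bigl(\kappa\frac{t^2}2\Bigr).
\]
Taking quotients, we obtain
\begin{align*}
\frac{t\,\vartheta(t-z)}{\vartheta(t)}&\equiv
-\frac{\vartheta(z)}{\vartheta'(0)}\exp\Bigl(-r(1)t-p(1)\frac{t^2}2\Bigr),\\
\Phi_\alpha(t)&\equiv
\exp\Bigl(\bigl(r(1)-r(\alpha)\bigr)t+\bigl(p(1)-p(\alpha)\bigr)\frac{t^2}2\Bigr).
\end{align*}
The second line holds for $\alpha=0$ too, by the choice of $r(0)$ and $p(0)$. Now
add the exponents and take the top degree part of the exponential, using
$x_1+x_2=-K_X$ and $\int_X(x_1^2+x_2^2)=K_X^2-2\chi(X)$.
\end{proof}

If one of $\alpha,\beta,\alpha+\beta$ is zero, the other two have a common
absolute value $\gamma\ge0$, and we put $\delta(\alpha,\beta)=w(\gamma)$.
Otherwise we put $\delta(\alpha,\beta)=0$.

\begin{lem}\label{blowup}
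For the blow-up of a point with labels $(\alpha,\beta)$,
\[
\Env(\Bl X,\Bl C)=\Env(X,C)-\delta(\alpha,\beta).
\]
\end{lem}

\begin{proof}
We have $K_{\Bl X}=\pi^*K_X+F$ and $F^2=-1$, and a curve $C_i$ through the point
is replaced by $\pi^*C_i-F$. Hence its self-intersection drops by $1$, the number
$K_X^2-2\chi(X)$ drops by $3$, and
\[
\Bl L=\pi^*L+\bigl(r(\alpha)+r(\beta)-r(\alpha+\beta)\bigr)F.
\]
A missing curve may be treated as a curve of label $1$ here, since such a curve
contributes nothing to \eqref{formula}. So the bracket in \eqref{formula} changes
by
\[
p(\alpha)+p(\beta)+p(\alpha+\beta)
-\bigl(r(\alpha)+r(\beta)-r(\alpha+\beta)\bigr)^2 .
\]
If none of $\alpha,\beta,\alpha+\beta$ is zero, this vanishes by \eqref{FS}. If
one is zero, the other two terms inside the square cancel. What remains is
$2p(\gamma)+p(0)-r(0)^2$, which is $-2w(\gamma)/\lambda$ by \eqref{dup}.
\end{proof}

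\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{blowup}, we only have to check that blowing up a point $x$ with
labels $(\alpha,\beta)$ adds $\delta(\alpha,\beta)$ to $N$. If $x$ lies on no
$C_i$, the graph gains an isolated vertex of label $2$, and both quantities are
zero. Otherwise one component $G$ gains a rational vertex $F$ of label
$\alpha+\beta$. This vertex subdivides an edge or, if $x$ is free, is attached as
a leaf.

The kind of $G$ does not change. First, $F$ has a negative label only if $\alpha$
or $\beta$ is negative. Next, let $u$ be an old null vertex. Since
$0+\beta=\beta$, its edges lead to the same labels as before, except that a free
point of $C_u$ produces a new tail. If $F$ joins an existing tail, then either
$\{\alpha,\beta\}=\{0,1\}$ or $\alpha,\beta\ge1$. So tails remain tails, and the
other components of $G\setminus u$ do not become tails. Hence $u$ is a bridge
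afterwards exactly when it was one before, and its type is the same. Finally,
suppose $F$ is null. Then either $\alpha=-\beta\ne0$ and $F$ is a bridge of type
$|\alpha|$, or $\alpha=\beta=0$ and $G$ already had a null vertex that is not a
bridge.

\smallskip
\emph{Kind I.} If $\alpha=\beta=0$, then $d$ grows by one and $S$ is unchanged.
Otherwise $d$ is unchanged and $F$ is not null. As
$\alpha+\beta\ge\max(\alpha,\beta)$, inserting $F$ into a path or removing it does
not affect whether an old vertex lies in $S$. If $\alpha\beta=0$, then $F$ is
adjacent to a null vertex, so it lies in $S$ and contributes
$w(\alpha+\beta)=\delta(\alpha,\beta)$. If $\alpha\beta\neq0$, the neighbors of $F$
are not null and have smaller labels, so $F\notin S$.

\smallskip
\emph{Kind II.} Here $(\alpha,\beta)\ne(0,0)$. For a bridge $u$ with
$x\notin C_u$, the number $m_u$ is unchanged, because $F$ can join one of its
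tails only with label at least $2$. If $\alpha+\beta=0$, the new bridge contributes
$w(\alpha)$: either it has no tail and $m_F=1$, or its type is $1$ and
$w(\alpha)=0$. Suppose now that $x$ lies on a bridge $C_u$, say $\alpha=0$. Then
$-C_u^2$ grows by one. If $F$ lies in a tail of $u$, then $\beta=1$, so $m_u$ is
unchanged and $\delta(0,\beta)=0$. If it does not, then $\gamma_u=|\beta|$ and
$m_u$ grows by one, which adds $w(\beta)$.

\smallskip
\emph{Kind III.} Whether or not $x$ is free, $N(G)$ changes by
\[
T(\alpha,\alpha+\beta)+T(\beta,\alpha+\beta)-T(\alpha,\beta).
\]
For $\alpha=0$ this is $T(\beta,\beta)=w(\beta)$, and the case $\beta=0$ is
symmetric. For $\alpha=-\beta\ne0$ it is $-T(\alpha,-\alpha)=w(\alpha)$. In the
remaining case it is zero, since the three pairs generate the same group and
$\frac1{\alpha(\alpha+\beta)}+\frac1{\beta(\alpha+\beta)}=\frac1{\alpha\beta}$.
\end{proof}

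The next two examples show that $N$ cannot be replaced by $N_W$ in Theorem
\ref{main}. Note that $w(\frac12)\neq0$.

\begin{ex}\label{ex1}
Let $\Delta$ be supported on three general lines in $\Proj^2$, with labels
$0,\frac34,-\frac14$. The null line is not a bridge. Blow up the intersection of
the other two lines. The new vertex lies in $S_{1/2}$, so $N_W$ grows by
$w(\frac12)$, while $\Env$ is unchanged. Case 5 of the proof in \cite{W1} does not
account for this new element of $S_{1/2}$.
\end{ex}

\begin{ex}\label{ex2}
Let $\Delta=0$, and let $Z$ be obtained by contracting a smooth curve $C_1$ of
genus $2$ with $C_1^2=-4$. Its label is $-\frac12$. Blowing up a point of $C_1$,
and then the resulting intersection point, produces a bridge $U$ of type
$\frac12$. Now blow up a free point of $U$. This leaves $\Env$ unchanged and
creates a curve with coefficient zero. If that curve is omitted from the graph,
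$N_W$ grows by $w(\frac12)$, because $U^2$ has dropped. If it is kept, $U$ is no
longer a strict bridge. Three blow-ups of intersection points between $U$ and
$C_1$ then give a chain with labels $0,-\frac12,-\frac32,-1,-\frac12$. Blowing up
a free point of the middle curve adds a vertex to $S_{-1/2}$, so $N_W$ again grows
by $w(\frac12)$ while $\Env$ is unchanged.
\end{ex}

\begin{rmk}
Free blow-ups on a bridge such as $U$ are excluded in
\cite[Proposition 3.5]{Veys} and in \cite{W2}. Counting tails lets us allow them.
By Lemma \ref{blowup}, any graph term for which Theorem \ref{main} holds differs
from $N$ by a quantity depending only on $(Z,\Delta)$. The amendment is therefore
forced up to this normalization, and for $\Delta=0$ the normalization is fixed by
agreement with $N_W$ on the minimal log resolution.
\end{rmk}

\section{Comparison With Other Invariants}
Following \cite{BL,W1}, one can also remove the null curves by perturbing $C$ to
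$C+\varepsilon D$. Here $D=\sum b_iC_i$, with $b_j\ne0$ whenever $C_j$ is null. We
allow further curves of label $1$ to be added to the list $C_i$, provided the
crossings stay simple and normal. For small $\varepsilon\ne0$,
$\Env(X,C+\varepsilon D)$ is the integral \eqref{BL}. A sum over $k\sim j$ has one
term for each point where another curve $C_k$ meets $C_j$, and $g_j$ denotes the
genus of $C_j$.

\begin{lem}\label{limit}
Suppose that each null curve is either a bridge of $\Gamma$ or an elliptic curve
whose neighbors all have label $1$. Then
\[
\lim_{\varepsilon\to0}\Env(X,C+\varepsilon D)=\Env(X,C)+
\sum_{j\ \mathrm{null}}\frac1{b_j}\Bigl(\lambda\rho'(z)\,D\cdot C_j
+\sum_{k\sim j}b_kw(\alpha_k)\Bigr).
\]
\end{lem}

\begin{proof}
Let $r_i$ and $p_i$ be the values of $r$ and $p$ at $\alpha_i+\varepsilon b_i$.
They are continuous at $\varepsilon=0$ unless $C_i$ is null. The null curves are
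disjoint, so we may treat them separately. By adjunction, the terms of the bracket
in \eqref{formula} that contain $r_j$ or $p_j$ add up to
\[
(r_j^2-p_j)C_j^2+2r_jh_j,\qquad
h_j=(2-2g_j)r(1)+\sum_{k\sim j}\bigl(r_k-r(1)\bigr).
\]
At $\varepsilon=0$ the hypothesis and the oddness of $\rho$ give $h_j=0$, so these
terms equal $2p(1)C_j^2$ by \eqref{dup}. As $\varepsilon\to0$ through nonzero
values, the Laurent expansions of $\rho$ and $\wp$ give
\[
r_j^2-p_j\to2\kappa,\qquad
r_jh_j\to\sum_{k\sim j}\frac{b_k}{b_j}\bigl(\kappa-p(\alpha_k)\bigr).
\]
Subtract the value at $0$ from the limit and multiply by $\lambda/2$. The formula
follows from $\kappa-p(1)=\rho'(z)$ and
$D\cdot C_j=b_jC_j^2+\sum_{k\sim j}b_k$.
\end{proof}

We shall use perturbations with $D\cdot C_j=0$ for all null $C_j$. These are the
null-perturbations of \cite{W2}.

\subsection{Simple elliptic singularities}
Such a singularity is resolved by a single smooth elliptic curve, which is null by
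adjunction. The following recovers \cite[Proposition 1]{W1}.

\begin{prop}\label{elliptic}
Let $Z$ have a simple elliptic singularity $P$ and be log-terminal elsewhere. Let
$H$ be an effective Cartier divisor through $P$. Then
$\Ell(Z,-\varepsilon H)\to\Ell(Z)$ as $\varepsilon\to0$ in $\Q$.
\end{prop}

\begin{proof}
Take a log resolution $f:X\to Z$ of $(Z,H)$, and put $C=K_X-f^*K_Z$ and
$D=-f^*H$. Then $\Ell(Z,-\varepsilon H)=\Env(X,C+\varepsilon D)$ for small
$\varepsilon\neq0$. The only null curve is the elliptic curve $C_0$. By induction
on the number of blow-ups, the other curves over $P$ have labels at least $1$, and
all neighbors of $C_0$ have label $1$. Hence every vertex of $S$ has label $1$, and
$N=0$. Since $b_0\ne0$, $D\cdot C_0=0$ and $w(1)=0$, Lemma \ref{limit} shows that
the limit is $\Env(X,C)=\Ell(Z)$.
\end{proof}

\subsection{Veys' stringy $E$-function}
Let $y=e^{2\pi iz}$, and write $E(V)$ for the Hodge--Deligne polynomial of $V$
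evaluated at $(y,1)$. Let $C_J=\bigcap_{j\in J}C_j$, with $C_\emptyset=X$, and let
$C_J^\circ$ be the set of its points lying on no other $C_i$. When no curve is
null, the stringy $\chi_y$ genus is
\begin{equation}\label{stringy}
\sum_JE(C_J^\circ)\prod_{j\in J}\frac{y-1}{y^{\alpha_j}-1}
=\sum_JE(C_J)\prod_{j\in J}s_j,\qquad s_j=\frac{y-1}{y^{\alpha_j}-1}-1.
\end{equation}
Veys \cite[Definition 3.4]{Veys} extends it to surfaces without strictly
log-canonical singularities. He works on the minimal log resolution and replaces
the terms on the left that involve a bridge $C_j$ by
\begin{equation}\label{veys}
\frac{m_j(y-1)^2}{(y^{\gamma_j}-1)(y^{-\gamma_j}-1)}.
\end{equation}
The following is \cite[Theorem 2]{W1}.

\begin{thm}
Let $Z$ have no strictly log-canonical singularities, and let $\Delta=0$. On any
log resolution, $\lim_{\varepsilon\to0}\Env(X,C+\varepsilon D)$ exists for every
perturbation $D$, and equals $\Ell(Z)$ for a suitable $D$. Moreover
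$y\,\Ell(Z)|_{q=0}$ is the stringy $\chi_y$ genus of Batyrev and Veys.
\end{thm}

\begin{proof}
By Section \ref{relation}, each component of the graph of the minimal log
resolution has only positive labels or is of kind II. Blow-ups preserve this
property, so the limit always exists by Lemma \ref{limit}.

On the minimal log resolution put $b_k=1$ if $C_k$ is not null, and
$b_j=n_j/m_j$ for a bridge $C_j$ with $n_j$ neighbors. Then $D\cdot C_j=0$, and
Lemma \ref{limit} gives the limit $\Env(X,C)+\sum m_jw(\gamma_j)=\Ell(Z)$. Any
other log resolution arises from this one by blow-ups, and there we use the
pull-back of $D$. It has positive coefficients on all curves over singular points,
and the remaining curves have positive labels. So for small $\varepsilon\neq0$ no
perturbed label vanishes at any stage, and Lemma \ref{blowup} shows that the
perturbed genus is unchanged.

Now let $q=0$. Then $\rho(t)=\pi\cot\pi t$ and $\wp=\rho^2+2\pi^2/3$. With
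$\mu=(y-1)/2\pi i$, we have $y\lambda=\mu^2$, and
$\mu r(\alpha_i)=\frac{y+1}2+s_i$ for $\alpha_i\ne0$. For a pair with no null
curve, \eqref{formula} and adjunction therefore give
\[
y\,\Env=(y-1)^2\,\frac{K_X^2+\chi(X)}{12}+y\chi(X)
+(y+1)\sum_i(1-g_i)s_i+\sum_{i<k}s_is_k\,C_i\cdot C_k .
\]
By Noether's formula the first two terms add up to $E(X)$, so this is
\eqref{stringy}; compare \cite{BL}. The proof of Lemma \ref{limit} remains valid at
$q=0$. Hence $y\,\Ell(Z)|_{q=0}$ is the limit of \eqref{stringy} for the divisor
$C+\varepsilon D$ chosen above on the minimal log resolution.

The rest is Veys' calculation \cite[3.3]{Veys}. Let $\beta,\beta'$ be the perturbed
labels of the neighbors of a bridge $C_j$, with $\beta'=1$ if there is only one
neighbor. Then $\beta+\beta'=m_j\varepsilon b_j$, and the strata contained in $C_j$
contribute
\[
\frac{y-1}{y^{\varepsilon b_j}-1}
\Bigl(y-1+\frac{y-1}{y^{\beta}-1}+\frac{y-1}{y^{\beta'}-1}\Bigr)
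=\frac{y^{m_j\varepsilon b_j}-1}{y^{\varepsilon b_j}-1}\cdot
\frac{(y-1)^2}{(y^{\beta}-1)(y^{\beta'}-1)}.
\]
This tends to \eqref{veys}. The terms of the other strata are continuous at
$\varepsilon=0$.
\end{proof}

\begin{ex}
The singularity in \cite[Example 1]{W1} is resolved by a rational curve of label
$-1$ meeting three disjoint null rational curves. The two labels at each point of
this fiber are coprime integers, and blow-ups preserve that property. So on every
log resolution the null curves over this point are bridges whose neighbors have
labels $\pm1$, and all the weights involved vanish. If $Z$ is log-terminal
elsewhere, the argument of Proposition \ref{elliptic} gives
$\Ell(Z,-\varepsilon H)\to\Ell(Z)$ for every effective Cartier divisor $H$ through
the point.
\end{ex}

\end{document}
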